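\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}} \def\sK{{\mathfrak K}} \def\sL{{\mathfrak L}}
\def\sM{{\mathfrak M}} \def\sE{{\mathfrak E}} \def\sF{{\mathfrak F}}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}}
\def\cC{{\mathcal C}} \def\cD{{\mathcal D}} \def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\bA{{\mathbf A}} \def\bB{{\mathbf B}} \def\bH{{\mathbf H}}
\def\bU{{\mathbf U}} \def\bV{{\mathbf V}} \def\bX{{\mathbf X}}
\def\bu{{\mathbf u}}
\def\RE{{\rm Re\,}} \def\IM{{\rm Im\,}}
\def\ran{{\rm ran\,}} \def\dom{{\rm dom\,}} \def\supp{{\rm supp\,}}
\def\uphar{{\upharpoonright\,}}
\def\wt{\widetilde} \def\f{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

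\begin{document}

\title[Translation invariant dissipative extensions]
{Translation invariant maximal dissipative extensions and their representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a symmetric or dissipative linear relation $T$ in a separable Hilbert space satisfy $U_gTU_g^*=T+\chi(g)I$ for a commutative group of unitary operators. It is proved that $T$ has a maximal dissipative extension, in the same space, which satisfies the same relations. The deficiency indices are arbitrary. For one-parameter groups this solves the extension problem for the Weyl commutation relations which goes back to J{\o}rgensen and Muhly, and it yields a model for all their symmetric solutions. As consequences one obtains contractive propagators for Schr\"odinger equations with measurable time dependence, a fixed point theorem for transformers which shift a Nevanlinna function, and invariant maximal nonnegative subspaces for a class of selfadjoint operators in Kre\u{\i}n spaces.
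\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with symmetries in extension theory. A symmetric operator, or its Weyl function, may be carried into itself by an affine change of the spectral parameter, and one asks for an extension with the same symmetry. For dilations $\lambda\mapsto c\lambda$ and nonnegative operators the Friedrichs and Kre\u{\i}n extensions will do; see \cite{MT1}. On the level of functions this is the setting of Arlinski\u{\i} and Hassi \cite[Section~4]{AH}, who determined the scale invariant Stieltjes and inverse Stieltjes families and the fixed points of two transformers. The other basic symmetry is the translation $\lambda\mapsto\lambda+t$. It excludes semiboundedness, so the two distinguished extensions are no longer available.

\begin{definition}\label{defcov}
Let $g\mapsto U_g$ be a unitary representation of a group $G$ in a Hilbert space $\sH$, and let $\chi:G\to\dR$ be a homomorphism. A linear relation $T$ in $\sH$ is called translation invariant with respect to $(U,\chi)$ if
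\begin{equation}\label{cov}
 U_gTU_g^*=T+\chi(g)I,\qquad g\in G.
\end{equation}
\end{definition}

The principal case is $G=\dR$, $\chi(t)=t$, with a strongly continuous group $U_t$. Then \eqref{cov} is the infinitesimal form of the Weyl commutation relations. Its selfadjoint solutions are given by the Stone--von Neumann theorem. The symmetric solutions were studied by J{\o}rgensen and Muhly \cite{J,JM}, who posed the problem of describing them; cf.\ \cite{MT2}. Invariant selfadjoint extensions exist in a larger space, see \cite{We}, but in general not in $\sH$. The natural question in $\sH$ itself is therefore the following.
\begin{quote}
Does every symmetric solution of \eqref{cov} have a maximal dissipative extension which satisfies \eqref{cov}?
\end{quote}
Equivalently, one looks for a contraction semigroup $V_s$ whose generator extends $iT$ and for which $U_tV_s=e^{its}V_sU_t$. This is an instance of Phillips' problem on invariant maximal semidefinite subspaces \cite{Ph}. Makarov and Tsekanovskii \cite{MT1} reduced it to a fixed point problem in an operator ball and solved it for finite deficiency indices by Schauder's theorem. They classified the solutions with indices $(1,1)$ in \cite{MT2}. With infinite indices the linear fractional maps involved need not be weakly continuous, and this method does not apply. The answer is nevertheless affirmative.

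\begin{theorem}\label{main}
Let $T$ be a dissipative linear relation in a separable Hilbert space $\sH$ which satisfies \eqref{cov}. Assume that $G$ is commutative, or that $\chi$ does not vanish identically on the center of $G$. Then $T$ has a maximal dissipative extension in $\sH$ which satisfies \eqref{cov}.
\end{theorem}

The representation need not be continuous, and $G=\dZ$ is allowed. The space is not enlarged, and there is no compactness assumption. The theorem has the following consequences.
\begin{itemize}
\item Every densely defined symmetric solution of the Weyl relations is a restriction of $i\,d/dx$ to functions with values in $\sE_x\ominus\sF_x$, where $\sF_x\subset\sE_x$ are two increasing families of subspaces (Theorem~\ref{model}).
\item Every equation $iu'=K(t)u$ with symmetric operators $K(t)$ on a common dense domain, locally square integrable in $t$, has a contractive propagator of weak solutions, defined outside a null set of times (Corollary~\ref{prop}).
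\item If a uniformly strict Nevanlinna function satisfies $M(\lambda+1)=WM(\lambda)$ with a $J$-unitary transformer $W$, then $W$ fixes a maximal dissipative relation (Theorem~\ref{fixed}).
\item A bounded selfadjoint operator $C$ in a Kre\u{\i}n space has an invariant maximal nonnegative subspace if $[e^{yC}f,f]\ge0$ for all $y>0$ and all $f$ in one maximal uniformly positive subspace (Corollary~\ref{krein}).
\end{itemize}
No claim is made about dilations of operators which are not semibounded; see Remark~\ref{dil}.

In the proof the spectral variable of $U_t$ is regarded as time, as in Howland's theory of evolution semigroups \cite{Ho,NZ}. Averaging gives a solution operator whose trajectories never gain energy in total. However, energy lost in a weak limit can return later; a concrete instance of this phenomenon is given in \cite{HT}. The main work is to select a \emph{linear} solution operator for which lost energy never returns. Two ideas are borrowed for this. Maximizing a discounted functional and comparing with a restarted solution comes from Krylov's Markov selection \cite{Kr}; an auxiliary monotone energy is used in this way in \cite{BFH}. Combining a minimal compact convex set with dentability comes from the Namioka--Asplund proof of the Ryll-Nardzewski theorem \cite{NA}. They are joined here by a switching operation on resolvents which is affine in each argument.

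\medskip
{\bf Notations.} All Hilbert spaces are complex and separable, and inner products are linear in the first argument. The algebra of bounded operators in $\sH$ is $\bB(\sH)$, and $P_\sL$ is the orthogonal projection onto $\sL$. Operators are identified with their graphs. A relation $T$ is dissipative if $\IM(f',f)\ge0$ for all $\{f,f'\}\in T$. Then $A=-iT$ is accretive, and $A$ is maximal accretive precisely when $\ran(A+I)=\sH$. In terms of $A$, condition \eqref{cov} reads
\begin{equation}\label{covA}
 \{u,f\}\in A\quad\Longrightarrow\quad\{U_gu,\,U_g(f+i\chi(g)u)\}\in A,\qquad g\in G.
\end{equation}
Sets of contractions carry the weak operator topology, which is compact and metrizable on the unit ball of $\bB(\sH)$. The symbol $\cC$ stands for the smooth functions on $\dR$ whose derivative has compact support. Two quoted results are stated in Appendix~\ref{app}.

\section{Invariant accretive relations and admissible operators}

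\subsection{Preliminary reductions}

\begin{lemma}\label{reduce}
Let $A$ be an accretive relation in $\sH$.
\begin{enumerate}
\item[(i)] $A$ has a maximal accretive extension which commutes with every unitary operator commuting with $A$.
\item[(ii)] It suffices to prove Theorem~\ref{main} for closed densely defined operators.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend the contraction $u+f\mapsto u-f$, $\{u,f\}\in A$, by continuity, and by zero on $\ran(A+I)^\perp$. If $Z$ is the resulting operator, then $\{\{(I+Z)h,(I-Z)h\}:h\in\sH\}$ has the stated properties.

(ii) Let $A$ satisfy \eqref{covA}. The closure $\sH_1$ of $\dom A$ reduces every $U_g$. The relation $A_1=\{\{u,P_{\sH_1}f\}:\{u,f\}\in A\}$ is accretive and densely defined in $\sH_1$, and it satisfies \eqref{covA}. The same holds for its closure, which is an operator, since the multivalued part of an accretive relation is orthogonal to its domain. If $B_1$ is an invariant maximal accretive extension of $A_1$, then $B_1\oplus(\{0\}\times\sH_1^\perp)$ is one of $A$.
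\end{proof}

Let $X$ be a selfadjoint operator. An accretive relation is called \emph{$X$-covariant} if it satisfies \eqref{covA} with $U_t=e^{itX}$ and $\chi(t)=t$, $t\in\dR$. When $X$ is fixed, $\f u$ means $\f(X)u$.

\begin{lemma}\label{mult}
Let $A$ be a closed accretive $X$-covariant relation and let $\{u,f\}\in A$. Then:
\begin{enumerate}
\item[(i)] $\{\f u,\f f+\f'u\}\in A$ for all $\f\in\cC$;
\item[(ii)] $2\RE(\omega f,u)+(\omega'u,u)\ge0$ for all nonnegative $\omega\in\cC$;
\item[(iii)] if $\dom A$ is dense, then $X$ has absolutely continuous spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\f\in C_c^\infty(\dR)$ integrate \eqref{covA} against the Fourier transform of $\f$. For general $\f$ apply this to $\f(x)\zeta(x/n)$, where $\zeta\in C_c^\infty(\dR)$ equals $1$ near $0$, and let $n\to\infty$.

(ii) Apply accretivity to the pair in (i) with $\f=(\omega+\varepsilon)^{1/2}$ and let $\varepsilon\downarrow0$.

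(iii) Let $\mu_{f,u}$ and $\mu_{u,u}$ be the scalar spectral measures of $X$. By (ii) the distribution $2\RE\mu_{f,u}-\mu_{u,u}'$ is nonnegative, so it is a measure. Hence $\mu_{u,u}'$ is a measure and $\mu_{u,u}$ is absolutely continuous. Such vectors $u$ form a closed subspace containing $\dom A$.
\end{proof}

\subsection{The loss function}\label{secloss}
From here to the end of Subsection~\ref{secstable}, $A$ is a closed densely defined accretive $X$-covariant operator, and $\cV$ is a set of unitary operators commuting with $A$ and $X$. By Lemma~\ref{mult} one can write $\sH=\int^\oplus_\dR\sH_x\,dx$ with $X$ the multiplication by $x$. For $u,h\in\sH$ define
\begin{equation}\label{loss}
 L[u,h](x)=2\int_{-\infty}^x\RE\bigl(h(y)-u(y),u(y)\bigr)\,dy-\|u(x)\|^2 .
\end{equation}
If $u$ is viewed as a solution of $(A+I)u=h$, this is the energy lost up to time $x$. The map $(u,h)\mapsto L[u,h]$ is continuous from $\sH^2$ to $L^1_{\rm loc}(\dR)$, and
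\begin{equation}\label{upper}
 L[u,h]\le\tfrac12\|h\|^2\quad\text{a.e.}
\end{equation}
Let $\psi\in C_c^\infty(\dR)$, $\psi\ge0$, and put $\f(x)=\int_x^\infty\psi(y)\,dy$. Fubini's theorem gives
\begin{equation}\label{tested}
 \int_\dR\psi\,L[u,h]\,dx=2\RE(\f h,u)-\bigl((2\f+\psi)u,u\bigr).
\end{equation}
The right side is concave and weakly upper semicontinuous in $u$. Finally, by the Cauchy--Schwarz inequality,
\begin{equation}\label{causal}
 L[u,h]\ge0\ \text{a.e.}\quad\Longrightarrow\quad
 \int_{-\infty}^x\|u(y)\|^2dy\le\int_{-\infty}^x\|h(y)\|^2dy\quad\text{for all }x.
\end{equation}
In that case $\|u\|\le\|h\|$, and $u$ and $L[u,h]$ vanish on every left half-line on which $h$ vanishes.

\begin{definition}\label{adm}
An operator $R\in\bB(\sH)$ is called admissible if
\begin{enumerate}
\item[(a)] $R(A+I)v=v$ for all $v\in\dom A$;
\item[(b)] $R$ commutes with $\cV$;
\item[(c)] $L_R^h:=L[Rh,h]\ge0$ a.e., for every $h\in\sH$.
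\end{enumerate}
The set of admissible operators is denoted by $\cR$.
\end{definition}

The existence part of the next lemma uses a covariant exit space extension; cf.\ \cite{We}.

\begin{lemma}\label{nonempty}
$\cR$ is a nonempty compact convex set of contractions.
\end{lemma}

\begin{proof}
By \eqref{tested} and \eqref{causal} only $\cR\neq\emptyset$ needs proof. Let $A_0$ be the extension from Lemma~\ref{reduce}(i). For each $t$ the operator $A_t=U_t^*(A_0-it)U_t$ is a maximal accretive extension of $A$ commuting with $\cV$. In $\bH=L^2(\dR;\sH)$ put
\[
 \bA=\int^\oplus_\dR A_t\,dt,\qquad (e^{i\tau\bX}f)(t)=U_\tau f(t+\tau).
\]
Since $U_\tau A_{t+\tau}U_\tau^*=A_t-i\tau$, the maximal accretive operator $\bA$ is $\bX$-covariant.

Define isometries $E_n:\sH\to\bH$ by $(E_nh)(t)=n^{-1/2}1_{[0,n]}(t)h$. Then $\|e^{i\tau\bX}E_n-E_nU_\tau\|^2\le2|\tau|/n$. Hence
\begin{equation}\label{asym}
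 \theta(\bX)E_n-E_n\theta(X)\to0\quad\text{strongly}
\end{equation}
for $\theta\in C_c^\infty(\dR)$, by Fourier inversion. This extends to $\theta\in\cC$, since it suffices to check it on the dense set of vectors $\zeta(X)h$, $\zeta\in C_c^\infty(\dR)$.

The contractions $E_n^*(\bA+I)^{-1}E_n=n^{-1}\int_0^n(A_t+I)^{-1}dt$ satisfy (a) and (b). So does their weak limit $R$ along a subsequence. Fix $h$, take $\psi,\f$ as in \eqref{tested}, and put
\[
 \theta=2\f+\psi\ge0,\qquad u=Rh,\qquad \bu_n=(\bA+I)^{-1}E_nh .
\]
Lemma~\ref{mult}(ii) for $\bA$, followed by $(\theta(\bX)(\bu_n-E_nu),\bu_n-E_nu)\ge0$, gives
\begin{align*}
 0&\le2\RE(\f(\bX)E_nh,\bu_n)-(\theta(\bX)\bu_n,\bu_n)\\
  &\le2\RE\bigl(\f(\bX)E_nh-\theta(\bX)E_nu,\bu_n\bigr)+(\theta(\bX)E_nu,E_nu).
\end{align*}
Here $\|\bu_n\|\le\|h\|$, and $E_n^*\bu_n\to u$ weakly along the subsequence. By \eqref{asym} the last expression tends to $2\RE(\f h,u)-(\theta u,u)$. In view of \eqref{tested} this proves (c).
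\end{proof}

The aim is now to find $R\in\cR$ whose loss functions are nondecreasing, for the following reason.

\begin{lemma}\label{monotone}
Let $R\in\cR$ and assume that every $L_R^h$, $h\in\sH$, coincides a.e.\ with a nondecreasing function. Then $B=\{\{Rh,h-Rh\}:h\in\sH\}$ is an $X$-covariant maximal accretive extension of $A$ which commutes with $\cV$.
\end{lemma}

\begin{proof}
Letting $x\to+\infty$ in (c) shows that $B$ is accretive. Clearly $\ran(B+I)=\sH$, $A\subset B$, and $B$ commutes with $\cV$.

For $p=\{u,f\}$ and $q=\{v,k\}$ in $B$ consider the distribution
\[
 \nu_{p,q}=(f(x),v(x))+(u(x),k(x))-\frac{d}{dx}(u(x),v(x)).
\]
It is sesquilinear in $p$ and $q$. The distribution $\nu_{p,p}$ is the derivative of the bounded nondecreasing function $L_R^{u+f}$, so it is a finite nonnegative measure. Therefore $\nu_{p,q}$ is a finite measure and $2|\nu_{p,q}|\le\nu_{p,p}+\nu_{q,q}$. Testing with $e^{itx}\zeta(x/n)$ and letting $n\to\infty$ gives
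\[
 \int e^{itx}\,d\nu_{p,q}=(U_t(f+itu),v)+(U_tu,k).
\]
Put $p_t=\{U_tu,U_t(f+itu)\}$ and write $p_t+q=\{w,w'\}$. Then
\[
 2\RE(w',w)=\nu_{p,p}(\dR)+\nu_{q,q}(\dR)+2\RE\int e^{itx}\,d\nu_{p,q}\ge0 .
\]
Since $\ran(B+I)=\sH$, one can choose $q\in B$ so that $w'=-w$. Then $w=0$, and $p_t=-q\in B$.
\end{proof}

\section{Existence of invariant maximal dissipative extensions}

\subsection{Switching between admissible operators}
A \emph{switch} is a function $\psi\in C_c^\infty(\dR)$ with $\psi\ge0$ and $\int\psi=1$. As above $\f(x)=\int_x^\infty\psi$, so $\f$ decreases from $1$ to $0$. For $R,S\in\cR$ define
\begin{equation}\label{switch}
 S\circ_\psi R=\f R+S\bigl((1-\f)+\psi R\bigr).
\end{equation}
Informally, one follows $R$ up to a random time with density $\psi$, and then restarts from the current state with $S$. The expression \eqref{switch} is affine in $\psi$. It is also affine and weakly continuous in each of $R$ and $S$ separately.

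\begin{lemma}\label{lemswitch}
Let $R,S\in\cR$, let $\psi$ be a switch with $\supp\psi\subset[a,b]$, and put $\wt R=S\circ_\psi R$. Then $\wt R\in\cR$. Moreover, for $h\in\sH$ and $k=(1-\f)h+\psi Rh$:
\begin{enumerate}
\item[(i)] $L_{\wt R}^h(x)\ge\f(x)L_R^h(x)+\int_{-\infty}^x\psi L_R^h\,dy$ for a.e.\ $x$;
\item[(ii)] $L_{\wt R}^h=L_R^h$ on $(-\infty,a)$, and $L_{\wt R}^h-L_S^k$ is constant on $(b,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First replace $\psi$ and $\f$ by $(1-\varepsilon)\psi$ and $(1-\varepsilon)\f$, $0<\varepsilon<1$, keeping the notation. Then $\kappa=1-\f\ge\varepsilon$ and $\kappa'=\psi$. Put
\[
 u_1=Rh,\qquad k=\kappa h+\psi u_1,\qquad u_2=Sk,\qquad u=\f u_1+u_2 .
\]
Write $L_1=L_R^h=I_1-\|u_1\|^2$ and $L_2=L_S^k=I_2-\|u_2\|^2$, where $I_1,I_2$ are the integral terms in \eqref{loss}. The next two displays hold pointwise a.e. By convexity,
\begin{equation}\label{convex}
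 \|u\|^2\le\f\|u_1\|^2+\kappa^{-1}\|u_2\|^2 .
\end{equation}
Consequently
\begin{align*}
 2\RE(h-u,u)&\ge\f I_1'+2\RE(h,u_2)-2\kappa^{-1}\|u_2\|^2\\
 &=\f I_1'+\kappa^{-1}I_2'-2\psi\kappa^{-1}\RE(u_1,u_2)\\
 &\ge\f I_1'-\psi\|u_1\|^2+\kappa^{-1}I_2'-\psi\kappa^{-2}\|u_2\|^2 .
\end{align*}
Integrate over $(-\infty,x)$. Integration by parts, with $I_j(-\infty)=0$, and a second use of \eqref{convex} give
\[
 L[u,h](x)\ge\f(x)L_1(x)+\int_{-\infty}^x\psi L_1\,dy
 +\frac{L_2(x)}{\kappa(x)}+\int_{-\infty}^x\frac{\psi L_2}{\kappa^2}\,dy .
\]
The last two terms are nonnegative and may be dropped. As $\varepsilon\downarrow0$, the vector $u$ tends to $\wt Rh$ in norm, and (i) follows.

(ii) On $(-\infty,a)$ one has $k=0$, hence $Sk=0$ by \eqref{causal}, and $\wt Rh=Rh$. On $(b,\infty)$ one has $k=h$ and $\wt Rh=Sk$. Now use \eqref{loss}.

It remains to check Definition~\ref{adm}. Property (c) follows from (i), and (b) is clear. If $h=(A+I)v$, then $Rh=v$, and $k=(A+I)(1-\f)v$ by Lemma~\ref{mult}(i). Thus $\wt Rh=\f v+(1-\f)v=v$, which is (a).
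\end{proof}

\subsection{Stable sets}\label{secstable}

\begin{definition}
A nonempty closed convex set $\Sigma\subset\cR$ is called stable if $S\circ_\psi R\in\Sigma$ for all $R,S\in\Sigma$ and all switches $\psi$.
\end{definition}

By Lemmas~\ref{nonempty} and~\ref{lemswitch}, $\cR$ itself is stable. Let $\sH_+$ be the dense set of vectors which vanish on some left half-line. For $h\in\sH_+$ and $R\in\cR$, the failure of monotonicity is measured by
\[
 d_h(R)=\inf_\Lambda\int_\dR\bigl(L_R^h-\Lambda\bigr)e^{-|x|}\,dx ,
\]
where $\Lambda$ runs over the nondecreasing functions with $0\le\Lambda\le L_R^h$ a.e. For a nonempty finite set $F\subset\sH_+$ put $d_F=\max_{h\in F}d_h$.

\begin{lemma}\label{small}
If $\Sigma$ is stable, then $\inf_{R\in\Sigma}d_F(R)=0$ for every $F$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. Consider all $R\in\Sigma$ together with nondecreasing functions $\Lambda_h$, $h\in F$, such that $0\le\Lambda_h\le L_R^h$ a.e. These functions vanish on a fixed left half-line, and $\Lambda_h\le\|h\|^2/2$ by \eqref{upper}. The functional
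\[
 \sum_{h\in F}\int_\dR e^{-\lambda x}\Lambda_h(x)\,dx
\]
attains its maximum. Indeed, by compactness of $\Sigma$ and Helly's theorem a maximizing sequence has a convergent subsequence. The constraints pass to the limit because \eqref{tested} is weakly upper semicontinuous. Let $R$, $(\Lambda_h)$ be a maximizer.

For a switch $\psi$ put $\wt R=R\circ_\psi R\in\Sigma$ and
\[
 \wt\Lambda_h(x)=\f(x)\Lambda_h(x)+\int_{-\infty}^x\psi L_R^h\,dy
 =\Lambda_h(x)+\int_{-\infty}^x\psi(y)\bigl(L_R^h(y)-\Lambda_h(x)\bigr)\,dy .
\]
Then $d\wt\Lambda_h=\f\,d\Lambda_h+\psi\,(L_R^h-\Lambda_h)\,dx\ge0$, and $0\le\wt\Lambda_h\le L_{\wt R}^h$ by Lemma~\ref{lemswitch}(i). Thus $\wt R$, $(\wt\Lambda_h)$ is a competitor. Maximality and Fubini's theorem give
\[
 \int_\dR\psi(y)e^{-\lambda y}\sum_{h\in F}\bigl(L_R^h(y)-\Lambda_h^+(y)\bigr)\,dy\le0,
 \qquad \Lambda_h^+(y)=\int_0^\infty\lambda e^{-\lambda s}\Lambda_h(y+s)\,ds .
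\]
Since $\psi$ is arbitrary, $\sum_hL_R^h\le\sum_h\Lambda_h^+$ a.e. Moreover,
\[
 \int_\dR\bigl(\Lambda_h(y+s)-\Lambda_h(y)\bigr)\,dy
 =s\bigl(\Lambda_h(+\infty)-\Lambda_h(-\infty)\bigr)\le\tfrac s2\|h\|^2 .
\]
Therefore
\[
 d_F(R)\le\sum_{h\in F}\int_\dR(L_R^h-\Lambda_h)\,dy
 \le\sum_{h\in F}\int_\dR(\Lambda_h^+-\Lambda_h)\,dy\le\frac1{2\lambda}\sum_{h\in F}\|h\|^2 .
\]
As $\lambda$ is arbitrary, the lemma follows.
\end{proof}

The function $d_F$ need not be weakly lower semicontinuous, so Lemma~\ref{small} alone does not produce a zero of it. For a stable set $\Sigma$ and $\delta>0$ define
\[
 \Sigma(F,\delta)=\overline{\rm conv}\,\{R\in\Sigma:\ d_F(R)<\delta\},\qquad
 \Sigma'=\bigcap_{F,\delta}\Sigma(F,\delta).
\]

\begin{lemma}\label{derived}
If $\Sigma$ is stable, then so is $\Sigma'$.
\end{lemma}

\begin{proof}
The sets $\Sigma(F,\delta)$ are compact, convex and directed downwards, and they are nonempty by Lemma~\ref{small}. Hence $\Sigma'$ is nonempty, compact and convex.

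Fix $F$, $\delta$ and a switch $\psi$. It must be shown that
\begin{equation}\label{goal}
 S\circ_\psi R\in\Sigma(F,3\delta)\qquad\text{for all }R,S\in\Sigma'.
\end{equation}
By a partition of unity, $\psi$ is a convex combination of switches with arbitrarily short supports. Since \eqref{switch} is affine in $\psi$, one may assume that $\supp\psi\subset[a,b]$ with $(b-a)\|h\|^2\le2\delta$ for all $h\in F$.

Let $R\in\Sigma$ satisfy $d_F(R)<\delta$, and put
\[
 F_R=\{(1-\f)h+\psi Rh:\ h\in F\}\subset\sH_+ .
\]
Let $S\in\Sigma$ satisfy $d_{F_R}(S)<\delta$, and put $\wt R=S\circ_\psi R\in\Sigma$. The claim is that $d_F(\wt R)<3\delta$.

Take $h\in F$ and the corresponding $k\in F_R$. Choose nondecreasing minorants $\Lambda_1$ of $L_R^h$ and $\Lambda_2$ of $L_S^k$ which realize $d_h(R)<\delta$ and $d_k(S)<\delta$. By Lemma~\ref{lemswitch}(i), $L_{\wt R}^h\ge\Lambda_1(a)$ a.e.\ on $(a,\infty)$. By Lemma~\ref{lemswitch}(ii), $L_{\wt R}^h=L_S^k+c$ on $(b,\infty)$ for a constant $c$. Hence
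\[
 \Lambda(x)=\begin{cases}
 \Lambda_1(x),&x\le a,\\
 \Lambda_1(a),&a<x\le b,\\
 \max\{\Lambda_1(a),\,\Lambda_2(x)+c\},&x>b,
 \end{cases}
\]
is a nonnegative nondecreasing minorant of $L_{\wt R}^h$. Using \eqref{upper} on $(a,b]$ one obtains
\[
 \int_\dR(L_{\wt R}^h-\Lambda)e^{-|x|}dx<\delta+\tfrac12(b-a)\|h\|^2+\delta\le3\delta ,
\]
which proves the claim.

Now keep $R$ fixed. The map $S\mapsto S\circ_\psi R$ is affine and continuous. Hence $S\circ_\psi R\in\Sigma(F,3\delta)$ for all $S\in\Sigma(F_R,\delta)$, and in particular for all $S\in\Sigma'$. Next fix $S\in\Sigma'$. The map $R\mapsto S\circ_\psi R$ is affine and continuous too, so the same inclusion holds for all $R\in\Sigma(F,\delta)\supset\Sigma'$. This is \eqref{goal}.
\end{proof}

\begin{theorem}\label{oneparam}
Let $A$ be a closed densely defined accretive $X$-covariant operator, and let $\cV$ be a set of unitary operators commuting with $A$ and $X$. Then $A$ has an $X$-covariant maximal accretive extension which commutes with $\cV$.
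\end{theorem}

\begin{proof}
The intersection of a chain of stable sets is stable. By Zorn's lemma there is a minimal stable set $\Sigma$, and Lemma~\ref{derived} gives $\Sigma'=\Sigma$.

Let $(e_j)$ be an orthonormal basis of $\sH$. The map $R\mapsto(2^{-j}Re_j)_j$ is an affine homeomorphism of $\Sigma$ onto a weakly compact convex subset of $\ell^2(\sH)$. Norm convergence in the image is strong convergence in $\Sigma$. By Theorem~\ref{exposed} there are $R\in\Sigma$ and a continuous real affine function $\ell$ on $\Sigma$ such that $\ell(R)=\max_\Sigma\ell$ and
\[
 R_n\in\Sigma,\quad\ell(R_n)\to\ell(R)\quad\Longrightarrow\quad R_n\to R\ \text{strongly}.
\]

Fix $h\in\sH_+$. Since $R\in\Sigma'\subset\Sigma(\{h\},1/n)$, there is $R_n\in\Sigma$ with $d_h(R_n)<1/n$ and $\ell(R_n)>\ell(R)-1/n$. Then $R_nh\to Rh$ in norm, so $L_{R_n}^h\to L_R^h$ in $L^1_{\rm loc}(\dR)$. Because $d_h(R_n)\to0$, the function $L_R^h$ is an $L^1_{\rm loc}$-limit of nondecreasing functions. It therefore coincides a.e.\ with a nondecreasing function. By continuity in $h$ this holds for all $h\in\sH$, and Lemma~\ref{monotone} applies.
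\end{proof}

\subsection{Arbitrary groups of translations}
The general case is reduced to Theorem~\ref{oneparam} by localizing on the spectrum of one unitary operator.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\chi=0$, use Lemma~\ref{reduce}(i). Otherwise there is a central element $g_0$ with $\chi(g_0)>0$. After multiplying $T$ by a positive constant, $\chi(g_0)=1$. By Lemma~\ref{reduce}(ii), $A=-iT$ may be taken to be a densely defined operator. By Zorn's lemma one may also assume that $A$ has no proper accretive extension satisfying \eqref{covA}. Then $A$ is closed, and it remains to show that $\ker(A^*+I)=\{0\}$.

Regard smooth $2\pi$-periodic functions $\f$ as functions of the unitary operator $U_{g_0}$. Expansion in a Fourier series and \eqref{covA} give
\begin{equation}\label{leibniz}
 A\f u=\f Au+\f'u,\qquad u\in\dom A .
\end{equation}

\emph{Step 1: a local extension.} Let $\Delta$ be an open interval of length $2\pi$. Functions in $C_c^\infty(\Delta)$ are extended periodically. Let $\sH_\Delta$ be the spectral subspace of $U_{g_0}$ for the arc $e^{i\Delta}$. Let $X$ be the selfadjoint operator in $\sH_\Delta$ whose spectral measure is carried by $\Delta$ and for which $e^{iX}=U_{g_0}\uphar\sH_\Delta$. The span of the vectors $\f u$, where $\f\in C_c^\infty(\Delta)$ and $u\in\dom A$, is dense in $\sH_\Delta$. By \eqref{leibniz}, the closure $A_\Delta$ of the restriction of $A$ to this span is an $X$-covariant accretive operator in $\sH_\Delta$.

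Since $g_0$ is central, each $U_g$ is reduced by $\sH_\Delta$ and commutes with $X$. The unitary operators $U_ge^{-i\chi(g)X}$ commute with $X$ and $A_\Delta$. Theorem~\ref{oneparam} gives an $X$-covariant maximal accretive operator $B\supset A_\Delta$ in $\sH_\Delta$ which commutes with all of them. Hence $B$ satisfies \eqref{covA}.

\emph{Step 2: $A$ agrees locally with $B$.} Let $B_c$ be the restriction of $B$ to the span of the vectors $\f w$, where $\f\in C_c^\infty(\Delta)$ and $w\in\dom B$. The linear span of the graphs of $A$ and $B_c$ satisfies \eqref{covA}. To see that it is accretive, let $u\in\dom A$ and $w\in\dom B_c$, and put $y=u+w$, $z=Au+Bw$.

The vectors $w$ and $Bw$ have spectral support in a compact set $K\subset\Delta$. Choose a real $\theta\in C_c^\infty(\Delta)$ equal to $\pi/2$ near $K$, and put $\f_1=\sin\theta$, $\f_2=\cos\theta$. Since $\f_1^2+\f_2^2=1$,
\begin{equation}\label{ims}
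 \RE(z,y)=\sum_{j=1}^2\RE(\f_jz+\f_j'y,\f_jy).
\end{equation}
The pair $\{\f_jy,\f_jz+\f_j'y\}$ equals $\{\f_1u+w,B(\f_1u+w)\}$ for $j=1$ and $\{\f_2u,A\f_2u\}$ for $j=2$. Both terms in \eqref{ims} are therefore nonnegative. The maximality of $A$ now gives $B_c\subset A$.

\emph{Step 3: conclusion.} Let $A^*v=-v$ and let $\f\in C_c^\infty(\Delta)$ be real. For $w\in\dom B$, Step~2 gives
\[
 (Bw,\f v)=(A\f w-\f'w,v)=(w,-\f v-\f'v).
\]
Thus $B^*\f v=-\f v-\f'v$. Since $B^*$ is accretive,
\[
 \|\f v\|^2+(\f\f'v,v)\le0 .
\]
Apply this to real functions $\f_1\in C_c^\infty(0,2\pi)$ and $\f_2\in C_c^\infty(-\pi,\pi)$ whose periodic extensions satisfy $\f_1^2+\f_2^2=1$. Adding the two inequalities yields $\|v\|^2\le0$.
\end{proof}

\begin{remark}
A selfadjoint extension cannot be required, even for equal deficiency indices; cf.\ \cite{MT1}. Let $T=i\,d/dx$ on the test functions in $L^2((-\infty,0)\cup(1,\infty))$, and let $U_t=e^{itx}$. The maximal dissipative extensions are given by $u(1)=\kappa u(0)$ with $|\kappa|\le1$. Only $\kappa=0$ gives an invariant one.
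\end{remark}

\section{Representations and fixed points}

\subsection{A model for the solutions of the Weyl relations}
The passage from an invariant semigroup to a model by means of unitary dilations is due to J{\o}rgensen and Muhly \cite{JM}. Theorem~\ref{main} makes it available for every solution.

\begin{theorem}\label{model}
Let $U_t$ be a strongly continuous unitary group in $\sH$, and let $T$ be a densely defined dissipative operator with $U_tTU_t^*=T+tI$, $t\in\dR$. Then there are a Hilbert space $\sE$ and nondecreasing families of closed subspaces $\sF_x\subset\sE_x\subset\sE$, $x\in\dR$, with the following properties. Up to unitary equivalence,
\[
 \sH=\{f\in L^2(\dR;\sE):\ f(x)\in\sH_x:=\sE_x\ominus\sF_x\ \text{a.e.}\},\qquad (U_tf)(x)=e^{itx}f(x),
\]
and $iT$ is a restriction of the generator of the contraction semigroup
\[
 (V_sf)(x)=P_{\sH_x}f(x-s),\qquad s\ge0 .
\]
If $T$ is symmetric, then $\dom T\subset H^1(\dR;\sE)$ and $Tv=iv'$.
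\end{theorem}

\begin{proof}
Let $B\supset-iT$ be an invariant maximal accretive extension and put $V_s=e^{-sB}$. Then $U_tV_s=e^{its}V_sU_t$. Let $\bV_s$ be the minimal unitary dilation of $V_s$ in a space $\bH\supset\sH$; see \cite{SF}. The formula
\[
 \bU_t\bV_sh=e^{its}\bV_sU_th,\qquad h\in\sH,\ s\in\dR,
\]
preserves inner products. It defines a strongly continuous unitary group which extends $U_t$ and satisfies $\bU_t\bV_s=e^{its}\bV_s\bU_t$. By the Stone--von Neumann theorem, $\bH=L^2(\dR;\sE)$, where $\bU_t$ is the multiplication by $e^{itx}$ and $(\bV_sf)(x)=f(x-s)$.

Let $\bH_1$ be the closed span of $\bV_s\sH$, $s\ge0$. The space $\bH_0=\bH_1\ominus\sH$ is the closed span of the vectors $\bV_sh-V_sh$, $s\ge0$. Both spaces reduce $\bU_t$, so they are direct integrals of subspaces $\sE_x$ and $\sF_x$, respectively. Both are invariant under $\bV_s$, $s\ge0$. Hence the two projection valued functions are nondecreasing outside a null set, and one takes their left continuous versions. The identity $V_s=P_\sH\bV_s\uphar\sH$ is the stated formula.

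Let $T$ be symmetric and $v\in\dom T$. The nonnegative form $b(w)=\RE(Bw,w)$ on $\dom B$ vanishes at $v$. Hence
\[
 b(V_rv)=b(V_rv-v)\le\|(V_r-I)Bv\|\,\|(V_r-I)v\|=o(r),
\]
and
\[
 \|\bV_sv-V_sv\|^2=\|v\|^2-\|V_sv\|^2=2\int_0^sb(V_rv)\,dr=o(s^2).
\]
Thus $s^{-1}(\bV_sv-v)\to-Bv$ as $s\downarrow0$. This means that $v\in H^1(\dR;\sE)$ and $v'=Bv=-iTv$.
\end{proof}

Conversely, let $\cD\subset H^1(\dR;\sE)$ be a dense subspace of such a space $\sH$, with $v'\in\sH$ and $e^{itx}v\in\cD$ for all $v\in\cD$ and $t\in\dR$. Then $i\,d/dx$ on $\cD$ is a symmetric solution of the Weyl relations. Theorem~\ref{model} thus describes all densely defined symmetric solutions.

In the next result the operators $K(t)$ need not have selfadjoint extensions, and no continuity in $t$ is assumed.

\begin{corollary}\label{prop}
Let $K(t)$, $t\in\dR$, be symmetric operators on a dense subspace $\cD$ of a Hilbert space $\sM$, with $K(\cdot)w\in L^2_{\rm loc}(\dR;\sM)$ for all $w\in\cD$. Then there are a null set $N\subset\dR$ and a measurable family of contractions $\Phi(t,s)$, defined for $s\le t$ outside $N$, such that
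\[
 \Phi(s,s)=I,\qquad\Phi(t,s)\Phi(s,r)=\Phi(t,r),\qquad r\le s\le t,
\]
and, for all $u\in\sM$ and $w\in\cD$,
\begin{equation}\label{weak}
 (\Phi(t,s)u,w)=(u,w)-i\int_s^t(\Phi(r,s)u,K(r)w)\,dr .
\end{equation}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{model} to the symmetric operator $T=i\,d/dt-K(t)$ on $C_c^\infty(\dR)\otimes\cD\subset L^2(\dR;\sM)$. The unitary equivalence intertwines the multiplication operators, so it is decomposable. It is therefore given by isometries $Y_t:\sM\to\sE$ with range $\sH_t$, for a.e.\ $t$.

Put $\Phi(t,s)=Y_t^*Y_s$. For $r\le s\le t$ and $f\in\sH_r\subset\sE_s$ one has $f-P_{\sH_s}f\in\sF_s\subset\sF_t$, and $\sF_t\perp\sH_t$. This gives the composition law.

For $w\in\cD$ the last assertion of Theorem~\ref{model} shows that
\[
 Y_tw-Y_sw=i\int_s^tY_rK(r)w\,dr
\]
for $s,t$ outside a null set depending on $w$. The space $\cD$ is separable for the seminorms $\|w\|+\|K(\cdot)w\|_{L^2(-n,n)}$, so one null set serves for all $w$. Taking the inner product of $Y_su$ with this identity gives \eqref{weak}.
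\end{proof}

\subsection{Fixed points of transformers which shift a Nevanlinna function}
Equip $\sM^2$ with the Kre\u{\i}n space inner product
\[
 [\{f,f'\},\{g,g'\}]=-i\bigl((f',g)-(f,g')\bigr).
\]
Its maximal nonnegative subspaces are the maximal dissipative relations in $\sM$. Its maximal uniformly positive subspaces are the graphs of bounded operators with uniformly positive imaginary part. A holomorphic function $M$ on $\dC_+$ whose values are such operators is a \emph{uniformly strict Nevanlinna function}. A bounded unitary operator $W$ in this Kre\u{\i}n space acts on relations as the transformer $\Theta\mapsto W\Theta$.

\begin{theorem}\label{fixed}
Let $M$ be a uniformly strict Nevanlinna function in $\sM$, and let $W$ be a bounded unitary operator in the Kre\u{\i}n space $\sM^2$ such that
\[
 M(\lambda+1)=WM(\lambda),\qquad\lambda\in\dC_+ .
\]
Then there is a maximal dissipative relation $\Theta$ in $\sM$ with $W\Theta=\Theta$.
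\end{theorem}

\begin{proof}
Let $S$ and $\Gamma$ realize $M$ as in Theorem~\ref{realize}. Then $W\Gamma$ is a boundary triplet for $S^*$ with Weyl function $WM(\lambda)$. The formula $\Gamma'\{f,f'-f\}=\Gamma\{f,f'\}$ defines a boundary triplet for $(S-I)^*$ with Weyl function $M(\lambda+1)$. By the uniqueness part of Theorem~\ref{realize} there is a unitary operator $U$ with
\[
 USU^*=S-I,\qquad\Gamma'\{Uf,Uf'\}=W\Gamma\{f,f'\},\quad\{f,f'\}\in S^* .
\]
Theorem~\ref{main} with $G=\dZ$ gives a maximal dissipative extension $\wt S$ of $S$ with $U\wt SU^*=\wt S-I$. The relation $\Theta=\Gamma\wt S$ is maximal dissipative, and
\[
 W\Theta=\Gamma'(U\wt SU^*)=\Gamma'(\wt S-I)=\Theta .\qedhere
\]
\end{proof}

The classical existence theorems for invariant maximal nonnegative subspaces assume compactness of an off-diagonal block, or definitizability; see \cite{AI}. Neither is assumed in the following criterion.

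\begin{corollary}\label{krein}
Let $C$ be a bounded selfadjoint operator in a separable Kre\u{\i}n space $\sK$. Assume that for some maximal uniformly positive subspace $\sL$,
\begin{equation}\label{flow}
 [e^{yC}f,f]\ge0,\qquad f\in\sL,\ y>0 .
\end{equation}
Then $C$ has an invariant maximal nonnegative subspace.
\end{corollary}

\begin{proof}
If $\sL$ or $\sL^{[\perp]}$ is finite-dimensional, this is Pontryagin's theorem \cite{AI}. Otherwise identify $\sK$ with $\sM^2$. Let $P_\pm$ be the projections associated with $\sK=\sL[+]\sL^{[\perp]}$, and use the corresponding Hilbert norm. After rescaling, $\|C\|<\log2$.

For $\IM\lambda\ge0$ the subspace $\sL(\lambda)=e^{-i\lambda C}\sL$ is nonnegative, because
\[
 [e^{-i\lambda C}f,e^{-i\lambda C}f]=[e^{2(\IM\lambda)C}f,f].
\]
Hence $Z(\lambda)=P_+e^{-i\lambda C}\uphar\sL$ is bounded below. Since $Z(0)=I$, it is invertible on the closed upper half-plane, by connectedness. The angular operator $P_-e^{-i\lambda C}Z(\lambda)^{-1}$ of $\sL(\lambda)$ is holomorphic and contractive, and it tends to $0$ as $\lambda\to0$. By the maximum principle its norm is less than $1$ on $\dC_+$.

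Thus $\sL(\lambda)$ is the graph of a uniformly strict Nevanlinna function, and $\sL(\lambda+1)=W\sL(\lambda)$ with $W=e^{-iC}$. Theorem~\ref{fixed} gives a maximal nonnegative subspace invariant under $W$. It is invariant under $C=i\log W$, which is a norm convergent power series in $W-I$.
\end{proof}

Condition \eqref{flow} holds with every $\sL$ when $C$ is nonnegative in $\sK$, since $[e^{yC}f,f]$ is then nondecreasing in $y$.

\begin{remark}\label{dil}
Consider instead the equation $M(c\lambda)=WM(\lambda)$ with $c>0$, $c\ne1$, of which the scale invariance in \cite{AH} is a special case. For Stieltjes families the monotone limits $M(-0)$ and $M(-\infty)$, see \cite{BHSW}, are fixed points of $W$. For general Nevanlinna functions the analog of Theorem~\ref{fixed} would contain the whole invariant subspace problem of Kre\u{\i}n and Phillips for bounded selfadjoint operators. Indeed, let $C$ be any such operator in $\sM^2$, rescaled to have small norm, and let $\sL$ be maximal uniformly positive. Then $M(\lambda)=e^{-iC\log(-i\lambda)}\sL$ is a uniformly strict Nevanlinna function with $M(e\lambda)=e^{-iC}M(\lambda)$. That problem is not addressed here.
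\end{remark}

\appendix
\section{Exposed points and boundary triplets}\label{app}

\begin{theorem}[{\cite{Li}}]\label{exposed}
Every nonempty weakly compact convex set $K$ in a separable Hilbert space has a strongly exposed point. That is, there are $x\in K$ and a continuous real linear functional $\ell$ such that $\ell(x)=\max_K\ell$, and $\|x_n-x\|\to0$ whenever $x_n\in K$ and $\ell(x_n)\to\ell(x)$.
\end{theorem}

Let $S$ be a closed symmetric operator, not necessarily densely defined. A boundary triplet for $S^*$ is a surjective linear map $\Gamma:S^*\to\sM^2$ such that
\[
 [\Gamma\{f,f'\},\Gamma\{g,g'\}]=-i\bigl((f',g)-(f,g')\bigr),\qquad\{f,f'\},\{g,g'\}\in S^* .
\]
Its Weyl function is $M(\lambda)=\{\Gamma\{f,\lambda f\}:\{f,\lambda f\}\in S^*\}$. The map $\wt S\mapsto\Gamma\wt S$ is a bijection between the maximal dissipative extensions of $S$ and the maximal dissipative relations in $\sM$; see \cite[Section~2.1]{BHS}.

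\begin{theorem}[{\cite[Section~4.2]{BHS}; cf.\ \cite[Theorem~3.9]{DHMS}}]\label{realize}
Every uniformly strict Nevanlinna function in $\sM$ is the Weyl function of a boundary triplet $\Gamma$ for the adjoint of a closed simple symmetric operator $S$ in a separable Hilbert space. If $S'$, $\Gamma'$ is another such pair with the same Weyl function, then there is a unitary operator $U$ such that $USU^*=S'$ and $\Gamma'\{Uf,Uf'\}=\Gamma\{f,f'\}$ for all $\{f,f'\}\in S^*$.
\end{theorem}

\end{document}
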